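\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator*{\Res}{Res}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[Jost Functions and the Thermal Product Formula]{Jost Functions for Linearly
Growing Jacobi Parameters and the Thermal Product Formula}
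\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Jacobi parameters (Lanczos coefficients) of an even measure $\mu$ are
the values of a function holomorphic in a sector and asymptotic to $\alpha n$ if and only if
\[
d\mu(x)=\frac{dx}{E(x)},\qquad \log E(x)\sim\frac{\pi\abs{x}}{2\alpha}
\]
with $E$ entire of exponential type and free of zeros in a sector about the real axis.
If the parameters grow linearly and are merely smooth, $E$ is still entire, as conjectured
by Dodelson. For densities with an exponential tail, we show that the nearest complex zeros
determine the exact size of the staggering of the parameters.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\mu$ be an even probability measure on $\bbR$ with infinite support and finite
moments. Its orthonormal polynomials satisfy
\begin{equation}\label{1.1}
xp_n(x)=a_{n+1}p_{n+1}(x)+a_np_{n-1}(x)
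\end{equation}
with $a_n>0$. Our subject is the case of linear growth,
\begin{equation}\label{1.2}
\lim_{n\to\infty}\frac{a_n}{n}=\alpha\in(0,\infty)
\end{equation}
Then $\sum a_n^{-1}=\infty$, so by Carleman's criterion the Jacobi matrix $J$ defined by
\eqref{1.1} is essentially selfadjoint, and $\mu$ is its spectral measure. We write $w$
for the density of $\mu$ when there is one, and set
\begin{equation}\label{1.3}
G(z)=\int\frac{d\mu(x)}{z-x}\quad(\Ima z>0),\qquad \hat\mu(t)=\int e^{itx}\,d\mu(x)
\end{equation}

In quantum many-body theory, $\hat\mu$ is a thermal autocorrelation function and the
$a_n$ are called Lanczos coefficients. Two hypotheses about chaotic systems have been put
forward there. The operator growth hypothesis of Parker et al.\ \cite{PCASA} is
\eqref{1.2}, with $n/\log n$ in place of $n$ in one space dimension. The thermal product
formula of Dodelson, Iossa, Karlsson, and Zhiboedov \cite{DIKZ}, derived for black holes
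and proposed more generally, says that $w$ is meromorphic with no zeros and that
\begin{equation}\label{1.4}
w(z)=w(0)\prod_j\biggl(1-\frac{z^2}{z_j^2}\biggr)^{-1}
\end{equation}
Here the $z_j$ are the poles in the upper half-plane, the quasinormal frequencies.

Dodelson \cite{Dod} conjectured a link between the two: if the $a_n$ grow linearly and
are sufficiently smooth in $n$, then $w$ is meromorphic in $\bbC$ and has no zeros. For
$a_n=n+c_0+c_1n^{-\gamma}+\cdots$, he perturbed about the Meixner--Pollaczek matrix. This
gives the strip $\abs{\Ima z}<\gamma$, and he checked that the first-order term is entire.
He left the higher orders and their summation open \cite[Section~5.2]{Dod}. We prove
the conjecture, prove converses to it, and determine which $a_n$ give the product formula
with an exponential type denominator and no poles near the real axis.

A \emph{sector} will always mean a set
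$\Gamma(M,\theta)=\{\nu\mid\Real\nu>M,\ \abs{\Ima\nu}<\theta\Real\nu\}$ with $M,\theta>0$.
Limits in a sector are taken uniformly as $\nu\to\infty$. We let $\Delta c_n=c_{n+1}-c_n$.

\begin{definition}
A real sequence $c_n$ is \emph{smooth} if $\Delta^kc_n=O(n^{1-k})$ for every $k\geq0$. It
is \emph{analytic with slope} $\alpha$ if $c_n=c(n)$ for large $n$, where $c$ is
holomorphic in a sector and $c(\nu)/\nu\to\alpha$ there. We put
\begin{align*}
\rho(J)&=\sup\{\rho>0\mid a_n=\bar a_n+O(n^{-\rho})\text{ for some smooth }\bar a\}\\
R(\mu)&=\sup\{R>0\mid d\mu=dx/E(x)\text{ with $E$ holomorphic in }\abs{\Ima z}<R\}
\end{align*}
where $\sup\emptyset=0$.
\end{definition}

Analytic sequences are smooth by Cauchy's estimates. So are sequences with an asymptotic
series $\alpha n+\sum c_jn^{-\gamma_j}$, where $-1<\gamma_j\uparrow\infty$. Also,
$\rho(J)=\infty$ exactly when $a_n$ is smooth. Hence Dodelson's conjecture is contained in

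\begin{theorem}\label{T1.1}
Under \eqref{1.2}, $R(\mu)\geq\alpha\rho(J)$, and $G$ continues meromorphically to
$\Ima z>-\alpha\rho(J)$. In particular, if $a_n$ is smooth, then $\mu$ is absolutely
continuous, $1/w$ is entire, and $G$ is meromorphic in $\bbC$.
\end{theorem}

Our main theorem is an equivalence with no a priori assumption on either side.

\begin{theorem}\label{T1.2}
Let $\alpha>0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $a_n$ is analytic with slope $\alpha$.
\item[(ii)] $d\mu=dx/E(x)$, where $E$ is entire of exponential type, $E$ has no zeros in
some sector, and $x^{-1}\log E(x)\to\pi/2\alpha$ as $x\to+\infty$.
\end{enumerate}
When they hold, $w=1/E$ is given by \eqref{1.4}.
\end{theorem}

One consequence is that analytic linear growth forces exponential relaxation.

\begin{corollary}\label{C1.3}
Let $a_n$ be analytic with slope $\alpha>0$. If $R>0$ differs from every $\Ima z_j$, then
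as $t\to+\infty$,
\begin{equation}\label{1.5}
\hat\mu(t)=2\pi i\sum_{\Ima z_j<R}\Res_{z=z_j}e^{itz}w(z)+O(e^{-Rt})
\end{equation}
and the sum, taken over distinct poles, is finite. Moreover, there are $t_0$ and
$r_k\to\infty$ so that, for $t>t_0$, the same sum taken over $\abs{z_j}<r_k$ converges to
$\hat\mu(t)$ as $k\to\infty$.
\end{corollary}

We turn to densities that do have complex zeros.

\begin{definition}
$w$ has an \emph{exponential tail with slope} $\alpha$ if $Q=-\log w$ extends
holomorphically to a sector and $Q(z)/z\to\pi/2\alpha$ there.
\end{definition}

\begin{theorem}\label{T1.4}
Suppose $R(\mu)>0$ and $w$ has an exponential tail with slope $\alpha>0$. Then there is an
analytic sequence $\bar a_n$ with slope $\alpha$ so that $a_n=\bar a_n+O(n^{-\rho})$ for all
$\rho<R(\mu)/\alpha$, and
\begin{equation}\label{1.6}
R(\mu)=\alpha\rho(J)
\end{equation}
In particular, $a_n$ is smooth if and only if $1/w$ is entire.
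\end{theorem}

\begin{theorem}\label{T1.5}
In Theorem~\ref{T1.4}, suppose that $R=R(\mu)$ is finite and that $1/w$ is meromorphic in
a strip $\abs{\Ima z}<R_1$ with $R_1>R$. Let $\zeta_1,\dots,\zeta_K$ be the zeros of $w$
on the line $\Ima z=R$, with orders $m_1,\dots,m_K$. Then for some $\veps>0$,
\begin{equation}\label{1.7}
a_n=\bar a_n+(-1)^n\sum_{j=1}^KP_j(\tau_n)e^{i\zeta_j\tau_n}+O(n^{-R/\alpha-\veps})
\end{equation}
Here $P_j$ is a polynomial of degree exactly $m_j-1$, and the $\tau_n$ are real with
$\tau_n/\log n\to1/\alpha$ and $\Delta\tau_n\to0$.
\end{theorem}

\begin{remarks}
1. The alternating term in \eqref{1.7} is known in physics as staggering. Dodelson
\cite{Dod} found in first-order perturbation theory that a term $(-1)^nn^{-\gamma}$
produces a zero of $w$. Jeong \cite[Section~7.3]{Jeong} explains the smoothness of
holographic Lanczos sequences by the absence of zeros. Theorems~\ref{T1.2} and \ref{T1.4}
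prove that implication.

2. Linear growth alone does not exclude zeros; see Example~\ref{E4.3}.

3. We do not know how far the tail hypothesis in Theorem~\ref{T1.4} can be weakened. We
also prove Corollary~\ref{C1.3} only for analytic, not for smooth, parameters.
\end{remarks}

The absence of zeros extends to slower growth, including $a_n=\alpha n/\log n$.

\begin{theorem}\label{T1.6}
Suppose $\sum a_n^{-1}=\infty$ and $a_n=a(n)$ for large $n$, where $a$ is holomorphic in a
sector in which $a(\nu)\to\infty$ and $a(\nu+1)/a(\nu)\to1$. Then $R(\mu)=\infty$.
\end{theorem}

The models for these results concern bounded recursions. Nevai and Totik \cite{NT} showed
that the exponential decay rate of Verblunsky coefficients is the reciprocal of the radius
of analyticity of the inverse Szeg\H{o} function. Damanik and Simon \cite{DS} proved the
analog for Jacobi matrices, and Simon \cite{Sim} related poles of the Jost function to
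exponentials in the parameters. In our setting, the natural coordinate is $\log n$, so
exponentials become powers. The smooth part of $a_n$ can be large and yet produces no
singularity.

For unbounded parameters, the leading asymptotics of $a_n$ for exponential weights is due
to Lubinsky, Mhaskar, and Saff \cite{LMS}. Riemann--Hilbert analyses that cover linear
growth are in \cite{KM,LKMK}, where the staggering comes from a singularity of $w$ at the
origin; see also \cite{MVW,PLK}. In the direct problem, Aptekarev and Geronimo \cite{AG}
give formulas for $w$, and Yafaev \cite{Yaf} constructs Jost solutions in the two
half-planes up to the real axis. We need to continue such solutions across the axis.

Section~\ref{s2} does this and proves Theorems~\ref{T1.1} and \ref{T1.6}.
Section~\ref{s3} controls the continuation for large $z$, which gives
(i)$\,\Rightarrow\,$(ii) in Theorem~\ref{T1.2} and Corollary~\ref{C1.3}. Section~\ref{s4}
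proves Theorems~\ref{T1.4} and \ref{T1.5} and (ii)$\,\Rightarrow\,$(i). Rescaling $x$, we
take $\alpha=1$ in all proofs.

\section{The Riccati Equation and Densities With No Zeros}\label{s2}

Put $a_0=1$ and consider
\begin{equation}\label{2.1}
a_{n+1}f_{n+1}+a_nf_{n-1}=zf_n\qquad(n\geq0)
\end{equation}
The substitution $f_n=(-i)^nv_n$ turns this into $v_{n+1}=\sigma_nv_n+\kappa_nv_{n-1}$, where
\begin{equation}\label{2.2}
\kappa_n=\frac{a_n}{a_{n+1}},\qquad\sigma_n=\frac{iz}{a_{n+1}}
\end{equation}
The ratio $r_n=v_n/v_{n-1}$ then obeys
\begin{equation}\label{2.3}
r_{n+1}-\frac{\kappa_n}{r_n}-\sigma_n=0
\end{equation}
For any sequence $r$, we call the left side of \eqref{2.3} its \emph{defect}.

Our first step reduces everything to finding a solution of \eqref{2.3} that stays near
$1$. Formula \eqref{2.4} is the usual expression of $w$ through a Jost function; compare
\cite{DS} and \cite[(3.21)]{Dod}.

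\begin{proposition}\label{P2.1}
Suppose $\sum a_n^{-1}=\infty$. Let $\Omega$ be an open disk or rectangle that is symmetric
about both axes. Let $r_n(z)$, $n\geq N$, solve \eqref{2.3}, be holomorphic in $\Omega$,
and obey $\abs{r_n-1}\leq\frac12$. Let $f_n(z)$, $n\geq-1$, solve \eqref{2.1} with
$f_{N-1}=1$ and $f_N=-ir_N$, and put $F=f_{-1}$. Then $G=f_0/F$ in the upper half of
$\Omega$, and $d\mu=dx/E(x)$ on $\Omega\cap\bbR$, where
\begin{equation}\label{2.4}
E(z)=(-1)^N\frac{2\pi F(z)F(-z)}{a_N(r_N(z)+r_N(-z))}
\end{equation}
is holomorphic in $\Omega$.
\end{proposition}

\begin{proof}
Green's formula reads
\[
\Ima z\sum_{j=0}^{n-1}\abs{f_j}^2=a_n\Ima(f_n\bar f_{n-1})-\Ima(f_0\bar F)
\]
For $n\geq N$, $\Ima(f_n\bar f_{n-1})=-\abs{f_{n-1}}^2\Real r_n<0$. So if $\Ima z\geq0$,
then $\Ima(f_0\bar F)<0$ and $F\neq0$. If $\Ima z>0$, we also get $f\in\ell^2$. Since
$(z-J)f=F\delta_0$ and $J$ is essentially selfadjoint, $G=f_0/F$.

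Thus $G$ is continuous up to $\Omega\cap\bbR$, and $\mu$ is absolutely continuous there.
Since $\mu$ is even, $G(-x)=-\overline{G(x)}$, so
\[
w(x)=-\frac{G(x)+G(-x)}{2\pi i}=-\frac{f_0(x)F(-x)+f_0(-x)F(x)}{2\pi i\,F(x)F(-x)}
\]
The sequence $(-1)^nf_n(-z)$ also solves \eqref{2.1}. Constancy of its Wronskian with
$f_n(z)$ shows that the last numerator equals $-i(-1)^Na_N(r_N(x)+r_N(-x))$. This is
\eqref{2.4}. Finally, $\Real(r_N(z)+r_N(-z))\geq1$ in $\Omega$.
\end{proof}

Next we correct approximate solutions by a Levinson-type argument, as in \cite{BL}.

\begin{lemma}\label{L2.2}
There are absolute constants $\eta_*,C>0$ with the following property. Let $\kappa_n$ and
$\sigma_n$, $n\geq N$, be complex sequences. Let $q_n^\pm$ obey
$\abs{q^\pm_n-1}\leq\frac14$ and have defect at most $\veps_n$ in modulus when $\sigma_n$
is replaced by $\pm\sigma_n$. Suppose $\abs{q_n^+/q_n^-}\leq\beta_n$ with $\beta_n\geq1$, and put
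\[
\eta_n=\sum_{m\geq n}\veps_m\beta_n\cdots\beta_m
\]
If $\eta_N\leq\eta_*$, then \eqref{2.3} has a solution with
$\abs{r_n-q_n^+}\leq C\eta_n\leq\frac14$. If the data are holomorphic in parameters and
the bounds are uniform, then $r_n$ is holomorphic in those parameters.
\end{lemma}

\begin{proof}
Let
\[
\mathsf M_n=\mat{1}{1}{q_n^+}{-q_n^-},\qquad\mathsf D_n=\mat{1}{0}{0}{-q_n^-/q_n^+}
\]
The $\mathsf M_n$ and their inverses are uniformly bounded. Direct multiplication gives
\[
\mathsf M_{n+1}^{-1}\mat{0}{1}{\kappa_n}{\sigma_n}\mathsf M_n=q_n^+(\mathsf D_n+\mathsf B_n),
\qquad\norm{\mathsf B_n}\leq C\veps_n
\]
So $(v_{n-1},v_n)^t=q_N^+\cdots q_{n-1}^+\mathsf M_nx_n$ solves the recursion for $v$ provided
$x_{n+1}=(\mathsf D_n+\mathsf B_n)x_n$. This last equation follows from
\[
x_n=\binom10-\sum_{m\geq n}\mathsf D_n^{-1}\cdots\mathsf D_m^{-1}\mathsf B_mx_m
\]
The sum defines an operator of norm at most $C\eta_N$ on bounded sequences. For small
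$\eta_*$, its Neumann series converges uniformly to a solution $x_n=(1,0)^t+O(\eta_n)$.
Take $r_n=v_n/v_{n-1}$.
\end{proof}

The approximate solutions come from the iteration
\begin{equation}\label{2.5}
r^{(0)}=1,\qquad r^{(k+1)}=r^{(k)}-\tfrac12e^{(k)}
\end{equation}
where $e^{(k)}$ is the defect of $r^{(k)}$. Subtracting two consecutive defects, we find
$e^{(0)}=1-\kappa-\sigma$ and
\begin{equation}\label{2.6}
e^{(k+1)}=-\frac12\Delta e^{(k)}+\frac12\biggl(1-\frac{\kappa}{r^{(k)}r^{(k+1)}}\biggr)e^{(k)}
\end{equation}
The point is that \eqref{2.5} involves no summation over $n$ and no denominator that
vanishes at a fixed $z$. So it cannot create poles.

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Let $a_n=\bar a_n+O(n^{-\rho})$ with $\bar a$ smooth and $\rho>0$. Let $\Omega$ be a
rectangle $\abs{\Real z}<X$, $\abs{\Ima z}<Y$ with $Y<\rho$. Let $S^m$ be the class of
sequences, defined for large $n$ and holomorphic in $\Omega$, whose $j$th differences are
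$O(n^{m-j})$ uniformly in $\Omega$, for each $j$. By the Leibniz rule,
$S^mS^{m'}\subset S^{m+m'}$, and $1/c\in S^{-m}$ if $c\in S^m$ and $n^m/c_n$ is bounded.

Form $\bar\kappa,\bar\sigma$ from $\bar a$ by \eqref{2.2}, and run \eqref{2.5} with these.
We have $\bar\kappa-1,\bar\sigma\in S^{-1}$. By \eqref{2.6} and induction,
$r^{(k)}-1\in S^{-1}$ and $e^{(k)}\in S^{-k-1}$. For $k\geq1$, it follows that
$r^{(k)}=\frac12(1+\bar\kappa+\bar\sigma)+O(n^{-2})$.

Fix $k\geq\rho$ and put $q_n^\pm=r_n^{(k)}(\pm z)$. Since $\kappa-\bar\kappa$ and
$\sigma-\bar\sigma$ are $O(n^{-\rho-1})$, the defects for the true equation are
$O(n^{-\rho-1})$. Choose $b\in(Y,\rho)$. For large $n$,
\[
\biggl|\frac{q_n^+}{q_n^-}\biggr|=1-\frac{\Ima z}{\bar a_{n+1}}+O(n^{-2})\leq1+\frac bn
\]
Hence $\eta_n\leq C\sum_{m\geq n}m^{-\rho-1}(m/n)^b=O(n^{-\rho})$, and Lemma~\ref{L2.2}
and Proposition~\ref{P2.1} apply for large $N$. The resulting continuations of $1/w$ and
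$G$ for different rectangles agree by the identity theorem. The rectangles exhaust
$\abs{\Ima z}<\rho(J)$.
\end{proof}

When $a$ is holomorphic, we read $\kappa$, $\sigma$, and \eqref{2.3} as functions of a
complex variable $\nu$ in place of $n$. We can then let the number of iterations grow with
$\nu$, in the manner of Neishtadt's averaging \cite{Nei}.

\begin{lemma}\label{L2.3}
For each $\theta>0$, there are $\veps_*,C>0$ with the following property. Let $a$ be
holomorphic and nonvanishing on $\Gamma=\Gamma(M,\theta)$, and suppose
\[
\abs{\kappa(\nu)-1}+\abs{\sigma(\nu)}\leq\veps\leq\veps_*\qquad(\nu\in\Gamma,\ \abs{z}<Z)
\]
Then \eqref{2.3} has a solution $r(\nu,z)$, holomorphic on $\Gamma\times\{\abs{z}<Z\}$,
with $\abs{r-1}\leq C\veps\leq\frac14$. The value $r(\nu,z)$ does not depend on $M$ or $Z$.
If $a$ is real at the integers in $\Gamma$, then $r(n,-\bar z)=\overline{r(n,z)}$ for such
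integers $n$.
\end{lemma}

\begin{proof}
Let $\Gamma_k$ be the set of centers of closed disks of radius $3k$ contained in $\Gamma$.
It is invariant under translation to the right. We claim that
\begin{equation}\label{2.7}
\abs{e^{(k)}}\leq\veps2^{-k},\qquad\abs{r^{(k)}-1}\leq\veps(1-2^{-k})\qquad\text{on }\Gamma_k
\end{equation}
This holds for $k=0$. Given \eqref{2.7}, the bound on $r^{(k+1)}$ follows from \eqref{2.5}.
On $\Gamma_{k+1}$, Cauchy's estimate gives $\abs{\Delta e^{(k)}}\leq\frac13\veps2^{-k}$,
and the expression in parentheses in \eqref{2.6} has modulus at most $4\veps\leq\frac13$.
This proves the claim.

Let $3c=\theta(1+\theta^2)^{-1/2}$ and $k_j=\lfloor cj\rfloor$. Then $\nu+j\in\Gamma_{k_j}$
for all $\nu\in\Gamma$ and $j\geq0$. By \eqref{2.7}, the sequences
$q_j^\pm=r^{(k_j)}(\nu+j,\pm z)$ have defect $O(\veps2^{-cj})$ for the coefficients
$\kappa(\nu+j)$ and $\pm\sigma(\nu+j)$. If $\veps_*$ is small, we may take
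$\beta_j=2^{c/2}$. Lemma~\ref{L2.2} then gives an exact solution
$r_j(\nu)=q_j^++O(\veps2^{-cj})$, holomorphic in $(\nu,z)$.

The sequences $r_{j+1}(\nu)$ and $r_j(\nu+1)$ solve the same equation, and their
difference, $d_j$, is $O(2^{-cj})$. Any two solutions $r,r'$ of \eqref{2.3} obey
\[
r_j-r_j'=-\kappa_j^{-1}r_jr_j'\,(r_{j+1}-r_{j+1}')
\]
So $\abs{d_j}\leq2^{c/2}\abs{d_{j+1}}$ for small $\veps_*$, which forces $d_j\equiv0$.
Therefore $r(\nu,z)=r_0(\nu)$ solves \eqref{2.3}. The construction uses only $\theta$, $z$,
and the values $a(\nu+j)$, and it commutes with complex conjugation. This gives the last
two assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.6}]
For each $Z$, Lemma~\ref{L2.3} applies once $M$ is large. Use Proposition~\ref{P2.1} on
the disk $\abs{z}<Z$, and let $Z\to\infty$.
\end{proof}

\section{Carlson's Argument and the Jost Function at High Frequency}\label{s3}

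Throughout this section, $a_n$ is analytic with slope $1$. By Theorem~\ref{T1.6}, $E=1/w$
is entire. After shrinking the sector, $a'(\nu)$ is bounded, so $\kappa(\nu)-1=O(1/\nu)$.

Let $\abs{z}$ be large and put $s=\abs{z}/2$. Apply Lemma~\ref{L2.3} on the disk of radius
$4s$, with $M=\frac12\Real\nu$. This gives a constant $K\geq2$ so that $r(\nu,\pm z)$ is
defined on $\Gamma(Ks,\theta)$ and
\begin{equation}\label{3.1}
\abs{r(\nu,\pm z)-1}\leq\frac{Cs}{\abs{\nu}}\leq\frac14
\end{equation}
We define $f_n$ and $F$ as in Proposition~\ref{P2.1}, with $N=\lceil2Ks\rceil$. By
\eqref{2.4} and the symmetry in Lemma~\ref{L2.3},
\begin{equation}\label{3.2}
\log\abs{E(z)}=\log\abs{F(z)}+\log\abs{F(\bar z)}+O(\log s)
\end{equation}

Run backward, \eqref{2.1} increases $\max(\abs{f_n},\abs{f_{n+1}})$ by a factor of at most
$C(1+s/n)$ at step $n\geq1$. Since $\prod_{n=1}^m(1+s/n)\leq(e(1+s/m))^m$, we get
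\begin{equation}\label{3.3}
\abs{F}\leq Cs\,\bigl(C(1+s/m)\bigr)^m\max(\abs{f_m},\abs{f_{m+1}})
\end{equation}
for $m\geq1$, and likewise at $\bar z$. Taking $m=N-1$ shows that \emph{$E$ has
exponential type}. The rest of (ii) will follow from

\begin{proposition}\label{P3.1}
If $z\to\infty$ and $\arg z\to0$, then $s^{-1}\log\abs{F(z)}\to\pi/2$.
\end{proposition}

The difficulty is the lower bound. There is a turning point at $n\approx s$, and when
$\Ima z<0$, the recursion along the integers is unstable. We will instead pass below the
turning point in the complex $\nu$ plane and return to the integers by the argument behind
Carlson's uniqueness theorem. Continuation principles of this kind are familiar in the
complex WKB method for difference equations; see \cite{FK}. In the rest of the section,
$o(1)$ refers to the limit in Proposition~\ref{P3.1}.

On $\{\Real\xi>0\}\setminus[1,\infty)$, define
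\[
y(\xi)=\frac{\xi}{1+\sqrt{1-\xi^2}},\qquad S(\xi)=\xi\log y(\xi)+\arccos\xi,\qquad H=\Real S
\]
with principal branches. Then $y+y^{-1}=2/\xi$, $\abs{y}<1$, $\Real y>0$, and $S'=\log y$.
The function $H$ is continuous on the right half-plane and symmetric about $\bbR$. It
vanishes on $[1,\infty)$ and decreases strictly on $(0,1]$, with $H(0+)=\pi/2$. Since
$\abs{\arg y}<\pi/2$,
\begin{equation}\label{3.4}
\abs{H(\xi)}\leq\tfrac\pi2\abs{\Ima\xi}\qquad\text{for }\Real\xi\geq1
\end{equation}

\begin{lemma}\label{L3.2}
Fix $\xi_0\in(0,1)$ and $0<h<\min(1,\theta\xi_0/2)$. Let $\mathcal R$ be the rectangle
$\xi_0\leq\Real\xi\leq2K$, $\abs{\Ima\xi}\leq h$. There is a function $u$, holomorphic near
$s\mathcal R$, with $u(n)=f_n$ at the integers, so that uniformly on $\mathcal R$,
\begin{equation}\label{3.5}
s^{-1}\log\abs{u(s\xi)}\leq H(\xi)+\pi\max(\Ima\xi,0)+o(1)
\end{equation}
Equality holds in \eqref{3.5} if $\Ima\xi\leq0$ and $\Real\xi\geq\frac74K$.
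\end{lemma}

\begin{proof}
Let $\psi(\nu)=\log r(\nu+1,z)$. By \eqref{3.1} and Cauchy's estimates,
$\psi^{(j)}(\nu)=O(s/\abs{\nu}^{j+1})$ on $\Gamma(\frac32Ks,\theta/2)$ for $j\leq2$. Let
$\Lambda$ be a primitive there of $-\sum_{j\geq0}\psi'(\nu+j)$. The sum telescopes on
integration, so $\Lambda(\nu+1)-\Lambda(\nu)=\psi(\nu)$. Also,
\[
\Lambda'(\nu)-\psi(\nu)=\sum_{j\geq0}(\Delta\psi-\psi')(\nu+j)=O(1/s)
\]
Put $u(\nu)=\exp(\Lambda(\nu)-i\pi\nu/2)$, with the constant in $\Lambda$ chosen so that
$u(N-1)=1$. Then $u(\nu+1)/u(\nu)=-ir(\nu+1)$, so
\begin{equation}\label{3.6}
a(\nu+1)u(\nu+1)+a(\nu)u(\nu-1)=zu(\nu)
\end{equation}
This equation continues $u$ to the left over $s\mathcal R$, and $u(n)=f_n$.

Let $\xi$ range over a compact subset of $\Gamma(\frac32K,\theta/2)$. We have
$z/a(s\xi)\to2/\xi$ and $\Delta r=O(1/s)$. So by \eqref{2.3} and \eqref{3.1},
$-ir(s\xi+1)$ tends uniformly to the root of $t+t^{-1}=2/\xi$ that is near $-i$. That root
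is $y$, continued across $(1,\infty)$ from below. Integrating $\Lambda'$ and using Schwarz
reflection, we get
\begin{equation}\label{3.7}
s^{-1}\log\abs{u(s\xi)}\to\begin{cases}H(\xi),&\Ima\xi\leq0\\-H(\xi),&\Ima\xi\geq0\end{cases}
\end{equation}
This includes the last assertion of the lemma.

At $\nu=s\xi$, the matrix that takes $(u(\nu),u(\nu+1))$ to $(u(\nu-1),u(\nu))$ converges,
uniformly on $\mathcal R$, to
$T(\xi)=\bigl(\begin{smallmatrix}2/\xi&-1\\1&0\end{smallmatrix}\bigr)$. The spectral radius
of $T(\xi)$ is $\abs{y(\xi)}^{-1}$, which extends continuously to $[1,\infty)$. By unitary
triangularization, $\norm{T(\xi)^m}\leq Cm\abs{y(\xi)}^{-m}$ on $\mathcal R$. Cut the product
of transfer matrices along a horizontal line into blocks of length $m$. Let $s\to\infty$,
and then $m\to\infty$. With $\xi'=2K+i\Ima\xi$, this gives
\[
s^{-1}\log\abs{u(s\xi)}\leq s^{-1}\log\abs{u(s\xi')}+H(\xi)-H(\xi')+o(1)
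\]
Now \eqref{3.5} follows from \eqref{3.7} and \eqref{3.4}.
\end{proof}

What matters next is that the coefficient $\pi$ in \eqref{3.5} is less than $2\pi$.

\begin{lemma}\label{L3.3}
Let $[\xi_1-d,\xi_1+d]\subset(0,1)$ with $d>0$. Then
\[
\max_{\abs{n/s-\xi_1}\leq d}\,\bigl(s^{-1}\log\abs{f_n}-H(n/s)\bigr)\geq-o(1)
\]
\end{lemma}

\begin{proof}
Suppose that the maximum is at most $-\veps<0$ along a sequence of $z$'s. Use
Lemma~\ref{L3.2} with $\xi_0=\xi_1-d$. On the rectangle $\abs{\Real\nu-s\xi_1}\leq ds$,
$\abs{\Ima\nu}\leq hs$, put
\[
g(\nu)=u(\nu)\exp\bigl(-sS(\nu/s)+i\pi\nu/2\bigr)
\]
Then $\log\abs{g(\nu)}\leq\frac\pi2\abs{\Ima\nu}+o(s)$, and $\abs{g(n)}\leq e^{-\veps s}$ at
the integers. Move the vertical sides inward to the nearest half-integers. For $\nu$ with
$\abs{\Ima\nu}\geq1$ and at distance at least $1$ from the boundary, apply the residue
theorem to
\[
\oint\frac{g(t)\,e^{-(t-s\xi_1)^2/s}}{(t-\nu)\sin\pi t}\,dt
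\]
At a boundary point $t=s(\xi_1+x+i\eta)$, the logarithm of the modulus of the integrand is
at most
\[
s\bigl(-\tfrac\pi2\abs{\eta}-x^2+\eta^2+o(1)\bigr)\leq-s\bigl(x^2+\tfrac12\abs{\eta}-o(1)\bigr)
\]
So the integral and the sum of the residues at the integers are $O(e^{-\veps_1s})$, where
$\veps_1=\frac12\min(\veps,d^2,h/2)$. Therefore
\[
\abs{g(\nu)}\leq Ce^{-\veps_1s}\abs{\sin\pi\nu}\,e^{\abs{\nu-s\xi_1}^2/s}
\]

It follows that $U(\xi)=s^{-1}\log\abs{u(s\xi)}-H(\xi)$ is at most $-\veps_1/2$ on a fixed
small disk in the lower half-plane near $\xi_1$. But $U$ is subharmonic in the lower half of
$\mathcal R$, and $U\leq o(1)$ there. By the two-constants theorem, $\limsup U(\xi)<0$ at
every interior point of the lower half. This contradicts the last assertion of
Lemma~\ref{L3.2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P3.1}]
Use \eqref{3.3} with $m=\lceil\xi_0s\rceil$, together with \eqref{3.5}, and let
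$\xi_0\downarrow0$. This gives $\limsup s^{-1}\log\abs{F}\leq H(0+)=\pi/2$.

For the lower bound, fix $\xi_*\in(0,\frac12)$. Lemma~\ref{L3.3} gives $n_1\leq\xi_*s$ with
$\log\abs{f_{n_1}}\geq s(H(\xi_*)-o(1))$. Let $n_2=\lfloor s/2\rfloor$. By \eqref{3.5},
$\log\abs{f_{n_2}}\leq s(H(\frac12)+o(1))$, so $\abs{f_{n_2}}<\abs{f_{n_1}}$ eventually.
For $0\leq n<n_2$ and $s$ large, $a_n+a_{n+1}<\abs{z}$. So by \eqref{2.1}, the maximum of
$\abs{f_n}$ over $-1\leq n\leq n_2$ is attained at an endpoint. Hence
$\abs{F}\geq\abs{f_{n_1}}$. Let $\xi_*\downarrow0$.
\end{proof}

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)} in Theorem~\ref{T1.2}]
We have seen that $E$ is entire of exponential type. By \eqref{3.2} and
Proposition~\ref{P3.1}, $\abs{z}^{-1}\log\abs{E(z)}\to\pi/2$ along every sequence with
$z\to\infty$ and $\arg z\to0$. This gives the real limit in (ii). If every sector contained
a zero of $E$, there would be such a sequence consisting of zeros. So some sector has none.

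Finally, $E$ has no real zeros, since $1/E$ is integrable. As $E$ is even, $E(\sqrt z)$ is
entire of order at most $\frac12$. Hadamard's theorem now gives \eqref{1.4}.
\end{proof}

\begin{lemma}\label{L3.4}
If {\rm(ii)} holds, then $w$ has an exponential tail with slope $\alpha$.
\end{lemma}

\begin{proof}
In a zero-free sector, $Q=\log E$ is holomorphic, $\Real Q\leq C\abs{z}$, and $Q(x)=O(x)$
for real $x$. By the Borel--Carath\'eodory inequality, $Q=O(\abs{z})$ in a smaller sector.
Apply Vitali's theorem to $Q(tz)/t$ as $t\to+\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1.3}]
By Lemma~\ref{L3.4}, $\abs{w(z)}\leq e^{-c\abs{z}}$ when $z$ or $-z$ lies in a suitable
sector. So each horizontal strip contains finitely many poles, and shifting the contour in
\eqref{1.3} to $\Ima z=R$ gives \eqref{1.5}.

By the minimum modulus theorem \cite[Chapter~I, Theorem~11]{Lev}, an entire function of
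exponential type that is not identically zero is at least $e^{-Cr_k}$ in modulus on some
circles $\abs{z}=r_k\to\infty$. Close the contour in \eqref{1.3} with the upper halves of
these circles. Within the two sectors, the integrand is $O(e^{-cr_k})$. On the rest of the
semicircle, it is at most $e^{(C-c't)r_k}$ with $c'>0$. Take $t_0=C/c'$.
\end{proof}

\section{Steepest Descent and the Converse Results}\label{s4}

We now assume the hypotheses of Theorem~\ref{T1.4}, with $R=R(\mu)$ and $E=1/w=e^Q$. We use
the Riemann--Hilbert method of \cite{FIK,DKMVZ,Deift}, with two additions. Near the origin,
we open the lens as far as the zeros of $w$ permit, as is done on the circle in
\cite{MMS}. We also show that the contribution of the endpoints is holomorphic in $n$.

The function $E$ is positive on $\bbR$. So for some small $\theta$, $Q$ is even and
holomorphic in
\[
\Sigma=\{z\mid\abs{\Ima z}<\theta(1+\abs{\Real z})\}
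\]
with $Q'$ bounded and $Q'(z)\to\pm\pi/2$ as $\Real z\to\pm\infty$. The function
\[
\mathcal N(L)=\frac L\pi\int_0^1\frac{tQ'(Lt)}{\sqrt{1-t^2}}\,dt
\]
is holomorphic in a sector, and $\mathcal N(L)/L\to\frac12$. In a smaller sector,
$\mathcal N'\to\frac12$. So $\mathcal N$ has a holomorphic inverse $L(\nu)$ on some sector,
real on the real axis, with $L(\nu)/\nu\to2$. Unless we say otherwise, $L=L(n)$ with $n$ a
large integer.

With $\sqrt{\zeta^2-1}\sim\zeta$ at infinity, set
\begin{equation}\label{4.1}
\gamma(\zeta)=\frac{\sqrt{\zeta^2-1}}{2\pi}\int_{-1}^1\frac{Q'(Lt)}{\zeta-t}\,\frac{dt}{\sqrt{1-t^2}}
\end{equation}
Then $\gamma$ is odd, $L\gamma=n/\zeta+O(\zeta^{-3})$, and $\gamma_++\gamma_-=Q'(L\zeta)$
on $(-1,1)$. Here $\pm$ denotes boundary values from above and below. Let $g$ be the
primitive of $L\gamma$ on $\bbC\setminus(-\infty,1]$ with $g=n\log\zeta+O(\zeta^{-2})$, and
let $\ell=2g(1)-Q(L)$. Then $e^g$ is holomorphic off $[-1,1]$ and has the parity of $n$. On
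$(-1,1)$,
\begin{equation}\label{4.2}
g_++g_-=2\Real g_+=Q(L\zeta)+\ell
\end{equation}
Define the even function
\begin{equation}\label{4.3}
\Psi(\zeta)=E(L\zeta)\,e^{\ell-2g(\zeta)}
\end{equation}
On $(-1,1)$, we have $\Psi_+\Psi_-=1$ and $\abs{\Psi_\pm}=1$.

Let $D=\{\zeta\mid\abs{\Ima\zeta}<\frac\theta3\Real\zeta\}$. On $D\setminus(0,1]$,
$\Psi=e^\phi$, where
\begin{equation}\label{4.4}
\phi(\zeta)=L\int_1^\zeta\sqrt{t^2-1}\,h(t)\,dt,\qquad
h(\zeta)=\frac1\pi\int_{-1}^1\frac{Q'(L\zeta)-Q'(Lt)}{\zeta-t}\,\frac{dt}{\sqrt{1-t^2}}
\end{equation}
These formulas make sense for complex $L$ in a thin sector. As $L\to\infty$ there, dominated
convergence gives, locally uniformly on $D$,
\begin{equation}\label{4.5}
h(\zeta)\to\int_0^1\frac{dt}{(\zeta+t)\sqrt{1-t^2}}=\frac{\arccos(1/\zeta)}{\sqrt{\zeta^2-1}}
\end{equation}
The limit equals $1$ at $\zeta=1$. So on a small disk $U=\{\abs{\zeta-1}<\veps_0\}$ and its
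boundary,
\begin{equation}\label{4.6}
\phi=\tfrac43p^{3/2},\qquad p=L^{2/3}(\zeta-1)\chi(\zeta,L)
\end{equation}
where $\chi$ is holomorphic in both variables and bounded away from $0$ and $\infty$. We fix
$\veps_0$ and a sector of $L$'s so that $\overline U\subset D$ and
$\abs{\arg(L^{2/3}\chi)}<\pi/6$.

\begin{lemma}\label{L4.1}
{\rm(a)} On each compact subset of $\{\zeta\in D\mid\Real\zeta<1,\ \Ima\zeta>0\}$, we have
$\abs{\Psi}\leq e^{-cL}$ for large $L$. For $\zeta\geq1+\veps_0$, we have $\Psi\geq e^{cL\zeta}$.

{\rm(b)} For each $\veps\in(0,1)$, there is $C_\veps$ so that if $z=x+iy$, $y>0$,
$\abs{z}\leq L/8$, and $E$ is holomorphic at $z$, then
\begin{equation}\label{4.7}
\log\abs{\Psi(z/L)}\leq\log\abs{E(z)}-Q(x)-y\biggl((1-\veps)\log\frac{L}{1+\abs{z}}-C_\veps\biggr)
\end{equation}
\end{lemma}

\begin{proof}
(a) By \eqref{4.5}, $\phi'/L\to\arccos(1/\zeta)$, which has positive imaginary part in the
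first quadrant. Since $\Real\phi=0$ on $(0,1)$, integrating vertically gives the first
bound. On $[1,\infty)$, the convergence is uniform; for large $\zeta$, this follows from
$\phi'/L=Q'(L\zeta)-2\gamma$ and \eqref{4.1}. That gives the second bound.

(b) By \eqref{4.2} and \eqref{4.3},
\[
\log\abs{\Psi(z/L)}=\log\abs{E(z)}-Q(x)+2\int_0^y\Ima\gamma\bigl((x+it)/L\bigr)\,dt
\]
Since $Q'\to\pi/2$, it suffices to prove that, for $\Ima\zeta>0$ and $\abs{\zeta}\leq\frac18$,
\begin{equation}\label{4.8}
\gamma(\zeta)=-\frac i\pi\int_{2d}^1\frac{Q'(Lt)}{t}\,dt+O(1),\qquad d=\abs{\zeta}+L^{-1}
\end{equation}
In \eqref{4.1}, deform $[-2d,2d]$ to the path $t=\xi-\frac{i\theta}2(\abs{\xi}+L^{-1})$,
$\abs{\xi}\leq2d$, with vertical segments added at its ends. This path lies in $\Sigma/L$, has
length $O(d)$, and is at distance at least $cd$ from $\zeta$. So it contributes $O(1)$. Since
$Q'$ is odd, the rest of the integral is the integral over $[2d,1]$ of $Q'(Lt)$ times
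\[
\frac{2t}{(\zeta^2-t^2)\sqrt{1-t^2}}=-\frac2t+O(d^2t^{-3})+O\bigl((1-t^2)^{-1/2}\bigr)
\]
Finally, $\sqrt{\zeta^2-1}=i+O(d^2)$. This proves \eqref{4.8}.
\end{proof}

We next choose the upper lip of a lens around $[-1,1]$. Let $\vartheta=\theta/4$ and let
$\delta>0$ be small. The lip is symmetric about the imaginary axis. Its right half consists of
a central piece ending at $\delta(1+i\vartheta)$, the segment from there to
$1+\veps_0e^{2\pi i/3}$, and the segment from there to $1$. The lower lip is its reflection
in $\bbR$. In terms of $z=L\zeta=x+iy$, we use one of two central pieces.

\emph{Case A.} Given $\rho\in(0,R)$, pick $R'\in(\rho,R)$ and take
$y=\max(R',\vartheta\abs{x})$, $\abs{x}\leq\delta L$. Then $E$ is holomorphic in the lens.
On the central piece, $\log\abs{E(z)}-Q(x)\leq Cy$. This follows from compactness for
bounded $x$, and from the bound on $Q'$ for large $x$. Use \eqref{4.7} with
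$(1-\veps)R'=\rho$. It gives $\abs{\Psi}\leq(C(1+\abs{z})/L)^{(1-\veps)y}$. Take $\delta$ so
small that the base is at most $e^{-1}$. Then
\begin{equation}\label{4.9}
\abs{\Psi(z/L)}\leq CL^{-\rho}e^{-c\abs{z}}\qquad\text{on the central piece}
\end{equation}

\emph{Case B.} If $E$ is entire with $\abs{E(z)}\leq Ce^{b\abs{z}}$, take
$y=\vartheta\delta L$, $\abs{x}\leq\delta L$. Since $Q$ is bounded below on $\bbR$,
\eqref{4.7} with $\veps=\frac12$ gives, for small fixed $\delta$ and large $L$,
\begin{equation}\label{4.10}
\log\abs{\Psi}\leq C+\delta L\Bigl(2b-\vartheta\bigl(\tfrac12\log\tfrac1{3\delta}-C\bigr)\Bigr)\leq-cL
\qquad\text{on the central piece}
\end{equation}

The next result says that $a_n$ is an analytic sequence plus a term linear in $\Psi$, up to
a smaller error. Reading off the poles from such a linear term is the device used for
bounded parameters in \cite{Sim}.

\begin{proposition}\label{P4.2}
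There is an analytic sequence $\bar a_n$ with slope $1$, independent of the choice of lens,
so that in Case~A,
\begin{equation}\label{4.11}
a_n=\bar a_n-\frac1{2\pi}\int\Psi(z/L)\,dz+O(n^{-\rho-1/2}+n^{-2\rho})
\end{equation}
The integral is over the central piece of the upper lip, from left to right. In Case~B,
$a_n=\bar a_n+O(e^{-cn})$.
\end{proposition}

\begin{proof}
\emph{Step 1: the lens.} Let $\sigma_3=\operatorname{diag}(1,-1)$. We use the theorem of
\cite{FIK}; see also \cite{Deift}. There is a matrix function $\mathsf Y$, holomorphic off
$\bbR$, with
\[
\mathsf Y_+=\mathsf Y_-\mat{1}{w(L\zeta)}{0}{1},\qquad
\mathsf Y=\bigl(I+\mathsf Y_1\zeta^{-1}+O(\zeta^{-2})\bigr)\zeta^{n\sigma_3}
\]
and $a_n^2=L^2(\mathsf Y_1)_{12}(\mathsf Y_1)_{21}$. Put
$\mathsf T=e^{-\ell\sigma_3/2}\,\mathsf Y\,e^{-(g-\ell/2)\sigma_3}$. By \eqref{4.2}, its jump
on $(-1,1)$ is
\[
\mat{\Psi_+}{1}{0}{\Psi_-}=\mat{1}{0}{\Psi_-}{1}\mat{0}{1}{-1}{0}\mat{1}{0}{\Psi_+}{1}
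\]
Let $\mathsf S=\mathsf T\bigl(\begin{smallmatrix}1&0\\\mp\Psi&1\end{smallmatrix}\bigr)$ in the
upper and lower halves of the lens, respectively, and $\mathsf S=\mathsf T$ elsewhere. Orient
the lips and $\bbR$ from left to right. The jumps of $\mathsf S$ on the lips, on $(-1,1)$, and
on $\bbR\setminus[-1,1]$ are, in that order,
\begin{equation}\label{4.12}
\mat{1}{0}{\Psi}{1},\qquad\mat{0}{1}{-1}{0},\qquad\mat{1}{1/\Psi}{0}{1}
\end{equation}

\emph{Step 2: the parametrices.} Put
\[
\mathsf K=\frac1{\sqrt2}\mat{1}{i}{i}{1},\qquad
\beta=\biggl(\frac{\zeta-1}{\zeta+1}\biggr)^{1/4},\qquad
\mathsf N=\mathsf K^{-1}\beta^{-\sigma_3}\mathsf K
\]
Then $\mathsf N$ has the middle jump in \eqref{4.12}, and
$\mathsf N=I+\mathsf N_1/\zeta+O(\zeta^{-2})$ with $(\mathsf N_1)_{12}=-(\mathsf N_1)_{21}=i/2$.

We recall the Airy model \cite{DKMVZ,Deift}. The rays $\arg p=0,\pm2\pi/3,\pi$ cut the plane
into four angles. To these are attached four entire matrix functions $\mathsf A_j(p)$ of
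determinant $1$. They are related across the rays by \eqref{4.12} with $\Psi=1$, the rays
$\arg p=\pm2\pi/3$ playing the role of the lips. By the asymptotics of the Airy function,
\[
\mathsf A_j(p)=p^{-\sigma_3/4}\,\mathsf K\,\bigl(I+O(p^{-3/2})\bigr)e^{-\frac23p^{3/2}\sigma_3}
\]
uniformly on the $j$th angle widened by $\pi/6$ on each side.

The lips and $\bbR$ cut $U$ into four corresponding fixed parts. On the $j$th part, let
\[
\mathsf P=\mathsf K^{-1}(p^{1/4}/\beta)^{\sigma_3}\mathsf A_j(p)\,e^{\phi\sigma_3/2}
\]
By \eqref{4.6}, $p^{1/4}/\beta$ is holomorphic in $U$. So $\mathsf P$ has the jumps of
$\mathsf S$ there, and $\mathsf P\mathsf N^{-1}=I+O(1/L)$ on $\partial U$. On $-U$, put
$\mathsf P(\zeta)=\sigma_3\mathsf P(-\zeta)\sigma_3$. Let
$\mathsf W^0=\mathsf P\mathsf N^{-1}-I$ on the two circles. The formula for $\mathsf P$ makes
sense for all $L$ in our sector. There, $\mathsf W^0$ is an $L^\infty$-valued holomorphic
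function of $L$ of norm $O(1/L)$.

\emph{Step 3: the remainder.} Let $\mathsf X=\mathsf S\mathsf P^{-1}$ in $\pm U$ and
$\mathsf X=\mathsf S\mathsf N^{-1}$ elsewhere. Orient the circles clockwise. The jump of
$\mathsf X$ is $I+\mathsf W$, where $\mathsf W=\mathsf W^0+\mathsf W^1$ and $\mathsf W^1$
lives on the parts of the lips and of $\bbR\setminus[-1,1]$ outside $\pm U$. On the lips,
\begin{equation}\label{4.13}
\mathsf W^1=\Psi\,\mathsf N\mat{0}{0}{1}{0}\mathsf N^{-1}
\end{equation}
and $\mathsf N^{\pm1}$ are bounded. By Lemma~\ref{L4.1}(a), the part of $\mathsf W^1$ off the
central pieces is exponentially small in every $L^q$. So by \eqref{4.9} and \eqref{4.10}, for
$q=1,2,\infty$,
\begin{equation}\label{4.14}
\norm{\mathsf W^1}_q=O(L^{-\rho-1/q})\ \text{ in Case A},\qquad
\norm{\mathsf W^1}_q=O(e^{-cL})\ \text{ in Case B}
\end{equation}

The length of the contour inside any disk is at most a fixed multiple of the radius. By
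David's theorem \cite{David}, the Cauchy boundary operator $C_-$ is therefore bounded on
$L^2$ of the contour, uniformly in $L$. Since $\norm{\mathsf W}_\infty\to0$, the equation
$\mathsf m=I+C_-(\mathsf m\mathsf W)$ has a unique solution in $I+L^2$ for large $L$. The
coefficient of $1/\zeta$ in $\mathsf X$ is
$\mathsf X_1=-(2\pi i)^{-1}\int\mathsf m\mathsf W\,d\zeta$, and
\begin{equation}\label{4.15}
a_n^2=L^2(\mathsf N_1+\mathsf X_1)_{12}(\mathsf N_1+\mathsf X_1)_{21}
\end{equation}

Define $\mathsf m^0$ and $\mathsf X_1^0$ in the same way, with $\mathsf W^0$ in place of
$\mathsf W$. Then $\norm{\mathsf m^0-I}_2=O(1/L)$. The matrix $\mathsf X_1^0$ is determined
by an equation on the two fixed circles alone. By the Neumann series, it is holomorphic in
$L$ in a sector, and it is $O(1/L)$. Hence
\[
\tilde a(\nu)=L\bigl[(\mathsf N_1+\mathsf X_1^0)_{12}(\mathsf N_1+\mathsf X_1^0)_{21}\bigr]^{1/2}
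=\frac L2+O(1),\qquad L=L(\nu)
\]
is holomorphic in a sector. Put $\bar a_n=\Real\tilde a(n)$. These are the values of
$\frac12(\tilde a(\nu)+\overline{\tilde a(\bar\nu)})$, so $\bar a_n$ is analytic with slope $1$.

\emph{Step 4: comparison.} Let $\omega=\norm{\mathsf W^1}_2+L^{-1}\norm{\mathsf W^1}_\infty$.
From
\[
\mathsf m-\mathsf m^0=C_-\bigl((\mathsf m-\mathsf m^0)\mathsf W\bigr)+C_-(\mathsf m^0\mathsf W^1)
\]
we get $\norm{\mathsf m-\mathsf m^0}_2=O(\omega)$. Since
$\mathsf m\mathsf W-\mathsf m^0\mathsf W^0=\mathsf W^1+(\mathsf m^0-I)\mathsf W^1+(\mathsf m-\mathsf m^0)\mathsf W$,
\[
\mathsf Z:=\mathsf X_1-\mathsf X_1^0=-\frac1{2\pi i}\int\mathsf W^1\,d\zeta+O(\omega L^{-1}+\omega^2)
\]
In Case~B, $\mathsf Z$ is exponentially small, and \eqref{4.15} finishes the proof.

In Case~A, $\omega=O(L^{-\rho-1/2})$ and $\mathsf Z=O(L^{-\rho-1})$. By \eqref{4.15},
\[
a_n-\tilde a(n)=\tfrac i2L(\mathsf Z_{21}-\mathsf Z_{12})+O(L^{-\rho-1})
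\]
By \eqref{4.13}, on the lips,
$\mathsf W^1_{21}-\mathsf W^1_{12}=\Psi(\mathsf N_{22}^2+\mathsf N_{12}^2)=\Psi$. The two lips
contribute equally because $\Psi$ is even. This gives \eqref{4.11} with $\tilde a(n)$ in place
of $\bar a_n$. The integral is real, since $\Psi(-\bar\zeta)=\overline{\Psi(\zeta)}$. Take real
parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.4}]
By \eqref{4.9} and \eqref{4.11}, $a_n=\bar a_n+O(n^{-\rho})$ for every $\rho<R$. So
\eqref{1.2} holds and $\rho(J)\geq R$. Theorem~\ref{T1.1} gives the reverse inequality.
\end{proof}

\begin{proof}[Proof that {\rm(ii)} implies {\rm(i)} in Theorem~\ref{T1.2}]
By Lemma~\ref{L3.4}, Case~B applies. So $d_n=a_n-\bar a_n$ is $O(e^{-cn})$ for $n\geq n_0$.
The entire function
\[
d(\nu)=\sum_{n\geq n_0}d_n\,e^{c(n-\nu)/2}\,\frac{\sin\pi(\nu-n)}{\pi(\nu-n)}
\]
obeys $d(n)=d_n$ and $\abs{d(\nu)}\leq C\exp(\pi\abs{\Ima\nu}-\frac c2\Real\nu)$. It is
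therefore bounded in a thin sector, and $a_n=\bar a_n+d(n)$ is analytic with slope $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.5}]
Since $E$ has no poles in $\Sigma$, it has finitely many in each closed substrip of
$\abs{\Ima z}<R_1$. Choose $R''\in(R,R_1)$ so that there are none with $R<\Ima z\leq R''$.
Choose $\rho<R$ with $\min(\rho+\frac12,2\rho)>R$. In \eqref{4.11}, move the contour up to
$y=\max(R'',\vartheta\abs{x})$. If $\delta$ is small, the proof of \eqref{4.9} applies on the
new contour, with an exponent larger than $R$. So for some $\veps>0$,
\begin{equation}\label{4.16}
a_n=\bar a_n-i\sum_{j=1}^K\Res_{z=\zeta_j}\Psi(z/L)+O(n^{-R-\veps})
\end{equation}

It remains to evaluate $\Psi(z/L)$ for bounded $z$. By \eqref{4.2} and the parity of $e^g$,
$\Psi_+(0)=(-1)^n$. Since $Q'$ is odd, \eqref{4.1} can be written for $\Ima z>0$ as
\[
-2\gamma(z/L)=i\sqrt{1-z^2/L^2}\,\biggl(\tau_n+\frac2\pi\int_0^L
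\frac{z^2Q'(t)}{t(t^2-z^2)}\,\frac{dt}{\sqrt{1-t^2/L^2}}\biggr)
\]
where
\begin{equation}\label{4.17}
\tau_n=\frac2\pi\int_0^1\frac{Q'(Lt)}{t\sqrt{1-t^2}}\,dt
\end{equation}
Because $Q'(0)=0$ and $Q'\to\pi/2$, we have $\tau_n/\log n\to1$. Because
$Q''(x)=O(1/(1+x))$, we have $\Delta\tau_n=O(n^{-1}\log n)$. Put
\[
k(z)=\frac2\pi\int_0^\infty\frac{z^2Q'(t)}{t(t^2-z^2)}\,dt
\]
Then $-2\gamma(z/L)=i\tau_n+ik(z)+O(1/L)$. This is uniform on compact subsets of the upper
half-plane and on bounded parts of the positive imaginary axis. Integrating from $0$, we find
\[
\Psi(z/L)=(-1)^n\,\mathcal S(z)\,e^{iz\tau_n}\bigl(1+O(1/L)\bigr),\qquad
\mathcal S(z)=\frac{E(z)}{E(0)}\exp\biggl(i\int_0^zk\biggr)
\]
on small circles about the $\zeta_j$. The function $\mathcal S$ does not depend on $n$ and has a
pole of order $m_j$ at $\zeta_j$. So the residue of $-i\mathcal S(z)e^{iz\tau}$ there is
$P_j(\tau)e^{i\zeta_j\tau}$, with $P_j$ of degree exactly $m_j-1$. On circles of radius at most
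$\frac14$, the error term contributes $O(n^{-R-1/2})$. Now \eqref{4.16} gives \eqref{1.7}.
\end{proof}

\begin{example}\label{E4.3}
Let $w(x)$ be a multiple of $(x^2+b^2)/\cosh(\pi x/2)$, where $b>0$. This has an exponential
tail with slope $1$, so $a_n/n\to1$ for every $b$. If $b$ is an odd integer, $1/w$ is entire
of exponential type, and $a_n$ is analytic by Theorem~\ref{T1.2}. Otherwise, $w$ has simple
zeros at $\pm ib$. Since $Q'(x)=\pi/2+O(1/x)$, \eqref{4.17} shows that $\tau_n-\log n$
converges. Theorem~\ref{T1.5} then gives
\[
a_n=\bar a_n+(-1)^n\bigl(c+o(1)\bigr)n^{-b},\qquad c\neq0
\]
and $\rho(J)=R(\mu)=b$. So the strip in Theorem~\ref{T1.1} cannot be enlarged, and no finite
degree of smoothness excludes zeros. \qed
\end{example}

\end{document}
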